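# Extensional RDFS Entailment Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Bruijn and Heymans classified the complexity of the RDF entailment regimes, leaving two problems with only a lower bound: unrestricted extensional RDFS entailment (NP-hard) and D-entailment (coNP-hard in the size of the entailing graph). We prove that the first is undecidable, and complete for the recursively enumerable sets. This holds for ordinary RDF graphs without literals, even when either of the two graphs is fixed. We also determine the exact complexity of the second.

## 1. Previous and new results

The RDF semantics [5] has an *extensional* variant, eRDFS. In it, a subclass, subproperty, domain or range statement holds if and only if the corresponding set inclusion holds. The following was known about deciding whether a finite graph S entails a finite graph E.

- RDFS entailment is NP-complete, and polynomial for fixed E [4, 6]. De Bruijn and Heymans proved it PTime-hard in the size of S [1, Prop. 12].
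- They embedded eRDFS entailment in first-order logic [1, Thm. 1 and Prop. 1]. They proved it NP-complete when the RDFS vocabulary is used only in the standard way and E meets a side condition [1, Prop. 13]. For arbitrary graphs their classification gives only NP-hardness [1, Table 2].
- Franconi, Gutierrez, Mosca, Pirrò and Rosati [2] later gave a rule system for the extensional semantics of the core fragment ρdf, with the same complexity as in the intensional case. It does not cover arbitrary graphs under the full semantics.
- Motik [8] proved undecidability for OWL Full and its fragment ALC-Full. That proof uses OWL class constructors, which RDFS lacks.
- With a finite datatype, D-entailment can be coNP-hard for fixed E [1, Prop. 14]. No upper bound is given there. The related problem for domain-restricted RDF is Π₂ᵖ-complete [9].

To my knowledge, the decidability of unrestricted eRDFS entailment has remained open. Our main result settles it.

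**Theorem 1.** *eRDFS entailment is Σ⁰₁-complete, and hence undecidable. More precisely:*

*(a) There is a fixed graph E\* such that {S : S eRDFS-entails E\*} is Σ⁰₁-complete.*

*(b) There is a fixed graph S\* such that {E : S\* eRDFS-entails E} is Σ⁰₁-complete.*

*The reductions use no literals and no blank nodes in predicate position, and the entailing graphs are ground. Both hardness results also hold for erdfs-D\* entailment for every finite datatype map, and for erdfs-D entailment when rdf:XMLLiteral is the only datatype.*

A simpler argument settles the other gap.

**Theorem 2.** *Let x ∈ {s, rdf, rdfs}, where s means simple entailment. Fix a finite datatype map D for which the following are decidable in polynomial time: well-typedness of literals, equality of their values, and membership of their values in each value space. Then x-D entailment is in Π₂ᵖ, and in coNP for fixed E. If D contains xsd:boolean, it is Π₂ᵖ-complete.*

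In particular, the coNP lower bound of [1] is tight.

**The idea behind Theorem 1.** Three triples about the built-in vocabulary force every class that contains a class w to contain all subclasses of w. Extensionality then makes classes of finite membership rank behave like natural numbers, with `subClassOf` as ≤. A graph can therefore detect both that a number is too large and that it is too small. This suffices to check a counter machine.

Non-standard use of built-in vocabulary also drives the lower bounds in [1, 8]. Letting a query detect errors in an encoded computation, and merging several queries into one, are standard techniques; see, for example, [3].

## 2. Semantics

We follow [5] and [1, Appendix A]. We omit prefixes and write sc, sp, dom and CMP for `subClassOf`, `subPropertyOf`, `domain` and `ContainerMembershipProperty`. The vocabulary consists of the names in the two graphs, the RDF(S) vocabulary and the datatype names. The hardness proofs for Theorem 1 also work for any larger vocabulary.

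An interpretation has a set IR of resources, a set IP of properties and a set LV of literal values. Each property p has an extension P(p) ⊆ IR × IR. We use an IRI and its denotation interchangeably. A triple (a p b) is true if (a,b) ∈ P(p). A graph is true if some assignment to its blank nodes makes all its triples true. We call such an assignment a *match*.

We use the following notation.

- P₁(p) and P₂(p) are the sets of first and second components of P(p).
- z ε y means (z,y) ∈ P(type), and C(y) = {z : z ε y}.
- A *class* is an element of C(Class).
- z ⊑ y means that z and y are classes and C(z) ⊆ C(y).

An *eRDFS interpretation* satisfies these conditions.

- **(E1)** (z,y) ∈ P(sc) iff z ⊑ y.
- **(E2)** (z,y) ∈ P(sp) iff z and y are properties and P(z) ⊆ P(y).
- **(E3)** (z,y) ∈ P(dom) iff P₁(z) ⊆ C(y).
- **(E4)** (z,y) ∈ P(range) iff P₂(z) ⊆ C(y).
- **(R1)** C(Resource) = IR, C(Property) = IP and C(Literal) = LV.
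- **(R2)** If z ε Datatype, then (z, Literal) ∈ P(sc).
- **(R3)** If z ε CMP, then (z, member) ∈ P(sp).
- **(R4)** The RDF and RDFS axiomatic triples are true. We go through them in Section 5.
- **(R5)** Plain literals denote themselves and lie in LV. Well-typed XML literals denote their values, which lie in LV and in C(XMLLiteral). Ill-typed ones denote objects outside both sets.

The other RDFS conditions, such as transitivity of sc, follow from these.

Conditions (E3) and (E4) can be read with or without the additional requirement that z be a property and y a class. Our proof covers both readings. We use their "if" directions only for a property z and a class y, and in our countermodel the two readings coincide.

A *datatype map* D assigns datatypes to IRIs, including XMLLiteral. As usual, the other datatype names lie outside the RDF(S) vocabulary, and datatypes are not themselves data values or literals.

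The D\* semantics requires each datatype name u to denote D(u) and to be a member of Datatype. It also extends the conditions on XML literals in (R5) to literals of type u. The D semantics further requires that C(u) be exactly the value space of D(u) and be contained in LV. It also lets any IRI denoting D(u) replace u in typed literals.

We use one standard fact twice.

**Lemma 3 (duplication).** *Take a structure on a set W, given by IR, IP, LV, P and the denotations of some names. Let π : W′ → W be surjective. Define a structure on W′ by taking the preimages of IR, IP and LV, by setting*

P′(p) = {(a,b) : (πa, πb) ∈ P(πp)},

*and by letting each of these names denote a preimage of its old denotation. Then the two structures satisfy the same equality-free first-order sentences over these symbols.*

*Proof.* Use induction on formulas. Atomic formulas are preserved and reflected by definition, and surjectivity handles the quantifiers. ∎

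The lemma applies to (E1)–(E4), to (R1)–(R4), to the intensional RDFS conditions, and to the truth of graphs over the given names.

## 3. The reduction

### 3.1 A fixed counter machine

Fix a Σ⁰₁-complete set K ⊆ ℕ. We use a deterministic machine with states 1,…,m and k counters. Its transition function has the form

δ(q,Z) = (q′, e₁,…,e_k).

Here Z ⊆ {1,…,k} is the set of counters that are zero, and e_j ∈ {−1,0,1} is added to counter j. We require e_j ≥ 0 for j ∈ Z. The machine starts in state 1 with all counters zero and runs forever.

Counter machines can enumerate K [7]. We can therefore choose the machine, with three distinct states α, β, γ, so that the following are equivalent for every n:

1. n ∈ K.
2. Some configuration of the run has state α and first counter n.
3. The sequence of states contains αβⁿ⁺¹γ as a contiguous block.

To arrange this, the machine copies each enumerated number into a reserved first counter and enters α. It then moves to β, where it decrements that counter for as long as it is positive. Finally it moves to γ and resumes the enumeration.

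Put B = m+1 and ℓ = k+1. Encode a configuration (q; c₁,…,c_k) by the block

q, B+c₁, …, B+c_k.

Concatenating the blocks of the run gives a sequence a₀, a₁, … of positive integers. We have a_i ≤ m exactly when a block starts at position i.

### 3.2 The entailing graph

For n ∈ ℕ, the graph S_n uses the fresh IRIs val, cell, succ and input, numerals #0,…,#(B+n), and IRIs u_i, x_i, w_i for 0 ≤ i < ℓ. It consists of the following triples and the selector triples (G7) of Section 3.4.

- **(G1)** (sc sp sp), (type sp dom), (dom sp type).
- **(G2)** (Literal sc Datatype), (Literal range Literal), (Literal sp val).
- **(G3)** (member sp range), (member dom CMP), (member range Literal), (member sp cell).
- **(G4)** (#j type Literal) for j ≤ B+n; (#j type #(j+1)) and (#j succ #(j+1)) for j < B+n; and (input sc #(B+n)), (#(B+n) sc input).
- **(G5)** (u_i member x_i), (w_i type x_i) and (w_i val #a_i) for i < ℓ; and (x_{i+1} type x_i) for i < ℓ−1.
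- **(G6)** (Resource p Resource) for each p ∈ {type, sc, range, val, cell, succ}.

### 3.3 Patterns

A *pattern* is a graph that will become part of the entailed graph. In patterns, the letters A, N, U, W, X, Y, possibly with indices, are blank nodes.

For terms s, t and an integer d ≥ 0, the *comparison* **[s+d ≤ t]** is the graph

(s sc A_d), (A_d type A_{d−1}), …, (A₁ type A₀).

Here A₀ stands for t, and A₁,…,A_d are fresh blank nodes. For d = 0 this is the single triple (s sc t), written [s ≤ t]. We write [s = t] for [s ≤ t] ∪ [t ≤ s].

The *window* Win_L consists of

- (X₀ type Literal);
- (X_{j+1} type X_j) for 0 ≤ j < L−1;
- (U_j cell X_j), (W_j type X_j), (W_j val Y_j) and (N_j type Y_j) for 0 ≤ j < L.

It is designed to read L consecutive entries of the sequence into Y₀,…,Y_{L−1}.

The *error patterns* are the following.

- **(F1)** {(X type #0)}.
- **(F2)** {(X type Literal), (X succ Y)} ∪ [X+2 ≤ Y].
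- **(F3)** {(U cell X), (X range #1)}.
- **(F4)** Two patterns for each transition δ(q,Z) = (q′,e₁,…,e_k) and each j ∈ {0,…,k}, defined next.

Both patterns in (F4) contain Win_{2ℓ} and the *guard*, which consists of

- [Y₀ = #q];
- [Y_h ≤ #B] for h ∈ Z;
- [#B+1 ≤ Y_h] for h ∈ {1,…,k} ∖ Z, that is, the comparison with s = #B and d = 1.

Put s₀ = #q′ and e₀ = 0, and put s_j = Y_j for j ≥ 1. The two patterns also contain, respectively,

[s_j + (1+e_j) ≤ Y_{ℓ+j}]  ("too large"),

[Y_{ℓ+j} + (1−e_j) ≤ s_j]  ("too small").

There are finitely many error patterns, and they do not depend on n. List them as Q₁,…,Q_{r−1}.

The *target patterns* are

T\* = Win₂ ∪ [Y₀ = #α] ∪ [Y₁ = input],

T_n = Win_{(n+3)ℓ} ∪ [Y₀ = #α] ∪ ⋃_{t=1}^{n+1} [Y_{tℓ} = #β] ∪ [Y_{(n+2)ℓ} = #γ].

### 3.4 Merging the patterns

Let Q_r be a target pattern. Every IRI in subject or object position in Q₁,…,Q_r belongs to the fixed set

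Γ = {Literal, input, #0, …, #B}.

Take fresh IRIs g_j and p_{i,c} for 1 ≤ i,j ≤ r and c ∈ Γ. The remaining triples of S_n are

- **(G7)** (g_i p_{i,c} c), and (g_j p_{i,c} Resource) for j ≠ i.

Rename blank nodes so that the Q_i share none. In Q_i, replace each c ∈ Γ by a fresh blank node V_{i,c}. Take the union of the resulting graphs, and add the triples (G p_{i,c} V_{i,c}) for all i and c, where G is one further blank node.

Call the result E\* if Q_r = T\*, and E_n if Q_r = T_n.

**Lemma 4.** *If a model of (G6) and (G7) satisfies some Q_j, then it satisfies the merged graph. The converse holds if the g_j denote distinct objects and each P(p_{i,c}) contains only the pairs listed in (G7).*

*Proof.* Extend a match of Q_j by sending G to g_j, each V_{j,c} to c, and all remaining blank nodes to Resource. The triples containing G hold by (G7). The triples from the other patterns hold by (G6), which covers every predicate that occurs in a pattern.

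Conversely, under the stated assumptions a match sends G to some g_j. It must then send each V_{j,c} to c, so it gives a match of Q_j. ∎

## 4. Every error-free model contains the run

Fix an eRDFS model of S_n, and put H = C(Literal).

**Lemma 5.**

*(a) For a property z and a class y, we have z ε y iff P₁(z) ⊆ C(y).*

*(b) If z ⊑ y, then z and y are properties and P(z) ⊆ P(y).*

*(c) If z ⊑ w and w ε y, then z ε y.*

*(d) Every z ∈ H is a class and a property. Moreover, C(z) ⊆ H, P₂(z) ⊆ H and P(z) ⊆ P(val).*

*Proof.* By (G1), P(type) = P(dom) and P(sc) ⊆ P(sp). Together with (E1)–(E3), this gives (a) and (b).

In (c), y is a class by the axiomatic triple (type range Class). By (b) and (a), P₁(z) ⊆ P₁(w) ⊆ C(y). Hence z ε y by (a).

In (d), z ε Datatype by (G2), so z ⊑ Literal by (R2). The claims now follow from (b) and (G2). ∎

For z ∈ H, define the *rank* rk(z) ∈ ℕ ∪ {∞} as the supremum of the lengths d of chains

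z_d ε ⋯ ε z₁ ε z₀ = z.

Repetitions are allowed. By Lemma 5(d), these chains stay in H.

The next lemma is the key step.

**Lemma 6.** *Let s,t ∈ H and d ∈ ℕ. If rk(s) is finite and rk(s)+d ≤ rk(t), then [s+d ≤ t] holds.*

*Proof.* First let d = 0, and use induction on rk(s). Let z ε s. Then rk(z)+1 ≤ rk(s) ≤ rk(t), so some w ε t has rk(w) ≥ rk(z). By induction z ⊑ w, and Lemma 5(c) gives z ε t. Thus C(s) ⊆ C(t), which is vacuous when rk(s) = 0. Both s and t are classes, so (s sc t) holds by (E1).

For general d, take a chain of length rk(s)+d that starts at z₀ = t. Then rk(z_d) ≥ rk(s), so s ⊑ z_d by the first case. Send A_i to z_i for 1 ≤ i ≤ d. ∎

**Proposition 7.** *Suppose the model satisfies no error pattern. Then rk(#j) = j for all j ≤ B+n. Moreover, there are elements u_i, x_i, w_i, y_i for i ∈ ℕ such that*

x_i, y_i ∈ H,  x_{i+1} ε x_i,  (u_i,x_i) ∈ P(cell),  w_i ε x_i,  (w_i,y_i) ∈ P(val),

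*and rk(y_i) = a_i.*

*Proof.*

*Numerals.* Since (F1) fails, rk(#0) = 0. Suppose rk(#j) = j and j < B+n. By (G4), rk(#(j+1)) ≥ j+1. If this rank were at least j+2, Lemma 6 would give a match of (F2). So it equals j+1.

*An infinite chain.* We construct pairs (u_i,x_i) ∈ P(member) with x_{i+1} ε x_i. The pairs with i < ℓ are given by (G5).

Suppose (u_i,x_i) has been constructed, where i ≥ ℓ−1. By (G3), u_i ε CMP. By (R3), u_i is then a property with P(u_i) ⊆ P(member). If P(u_i) were empty, Lemma 5(a) would give u_i ε #0, which is a match of (F1). So we can choose (u_{i+1},x_{i+1}) ∈ P(u_i).

By (G3), (u_i,x_i) ∈ P(range), and hence x_{i+1} ε x_i. Also by (G3), all these pairs lie in P(cell) and all x_i lie in H.

*Values.* For i < ℓ, take w_i from (G5) and put y_i = #a_i.

Let i ≥ ℓ. Since (F3) fails, (x_{i+1}, #1) ∉ P(range). By (E4), there is a pair (w_i,y_i) ∈ P(x_{i+1}) with y_i ∉ C(#1). Since x_{i+1} ε x_i, Lemma 5(a) gives w_i ε x_i. Lemma 5(d) gives y_i ∈ H and (w_i,y_i) ∈ P(val).

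The class y_i is nonempty. Otherwise y_i ⊑ #0 ε #1, and Lemma 5(c) would give y_i ε #1.

All the y_i are therefore nonempty. So for all i and L, the window Win_L has a match with Y_j = y_{i+j}.

*Ranks.* We prove rk(y_i) = a_i one block at a time. The first block is correct by construction.

Suppose the block starting at i is correct, and encodes a configuration with state q and zero set Z. Match Win_{2ℓ} at i. By Lemma 6, the guard for (q,Z) holds. For each j ∈ {0,…,k}, the element assigned to s_j has finite rank, and

a_{i+ℓ+j} = rk(s_j) + e_j.

If rk(y_{i+ℓ+j}) is larger than this, possibly infinite, Lemma 6 gives a match of the "too large" pattern. If it is smaller, it is finite, and Lemma 6 gives a match of the "too small" pattern. Both are excluded, so the next block is correct. ∎

**Corollary 8.** *If n ∈ K, then S_n entails E\* and S₀ entails E_n.*

*Proof.* By Lemma 4, it suffices to show that a model satisfying no error pattern satisfies the target pattern.

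For T\*, match the window at a block with state α and first counter n. For T_n, match it at the start of an occurrence of αβⁿ⁺¹γ. The required comparisons hold by Proposition 7 and Lemma 6. For T\* we also use that input and #(B+n) are subclasses of each other. ∎

## 5. A model that contains only the run

We now build a model M_n of S_n. Literals are added in Section 5.4.

### 5.1 Definition

The domain Ω consists of the following distinct objects:

- formal copies of the natural numbers;
- objects x_i and u_i for i ∈ ℕ, and one object o;
- the IRIs Literal, Class, CMP, Resource, type, sc, sp, range, member, val, cell and succ, and all g_j and p_{i,c}.

Every object is a property. The listed IRIs denote themselves, and for i < ℓ the IRIs x_i and u_i denote the objects of the same name. The other denotations are:

| IRI | Denotation |
|---|---|
| dom | type |
| Datatype | Literal |
| comment, label, and all container properties _1, _2, … | member |
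| XMLLiteral and any other datatype names | 1 |
| #j | j |
| input | B+n |
| w_i | x_{i+1} |
| every other IRI | Resource |

The set Cl of classes consists of the objects in the next table. All other objects have empty class extension.

| Class y | C(y) |
|---|---|
| j ∈ ℕ | {0,…,j−1} |
| x_i | ℕ ∪ {x_{i+1}} |
| Literal | H = ℕ ∪ {x_i : i ∈ ℕ} |
| Class | Cl |
| CMP | {member} ∪ {u_i : i ∈ ℕ} |
| sc | {o} |
| Resource | Ω |

Put LV = H. The table determines ε and ⊑, and we take these relations as P(type) and P(sc).

Call a class *ordinary* if it is neither sc nor Resource. The ordinary classes are exactly those that do not contain o. Hence every subclass of an ordinary class is ordinary.

Put ν(x₀) = 1 and ν(x_{i+1}) = a_i, and put ν(z) = 0 for every other ordinary class z. Let Δ = {(Resource,Resource), (o,o)}. Define:

- P(y) = {(z, ν(z)) : z ⊑ y} for ordinary y;
- P(Resource) = Cl × Cl;
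- P(u_i) = {(u_{i+1},x_{i+1})} and P(member) = {(u_i,x_i) : i ∈ ℕ};
- P(o) = {(o,o)} and P(g_j) = {(g_j,g_j)};
- P(val) = P(Literal) ∪ Δ and P(cell) = P(member) ∪ Δ;
- P(succ) = {(j,j+1) : j ∈ ℕ} ∪ Δ;
- P(p_{i,c}) is exactly the set of pairs required by (G7).

It remains to define P(range) and P(sp). Their semantic conditions refer to these extensions themselves, so we give explicit definitions, in this order:

P(range) = {(z,y) : z ∉ {sp, range} and P₂(z) ⊆ C(y)} ∪ {(sp,Resource), (range,Class), (range,Resource)},

R = {(z,y) : z ≠ sp, y ≠ sp and P(z) ⊆ P(y)},

P(sp) = R ∪ {(z,sp) : z ≠ sp and P(z) ⊆ R} ∪ {(sp,sp)}.

Every property extension is nonempty, and only classes have members. So either of the inclusions P₁(z) ⊆ C(y) and P₂(z) ⊆ C(y) forces y to be a class. Since every object is a property, the two readings of (E3) and (E4) coincide here.

### 5.2 Verification

**Lemma 9.** *M_n satisfies (E1)–(E4), (R1)–(R4) and S_n.*

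*Proof.*

**(E1)** holds by definition.

**(E2)** holds by the definition of R when neither argument is sp, and it is trivial when both are. For the other cases, observe that sp ∉ P₂(z) for every z ≠ sp. This has two consequences.

- For z ≠ sp, we have P(z) ⊆ P(sp) iff P(z) ⊆ R, which holds iff (z,sp) ∈ P(sp).
- For y ≠ sp, the pair (sp,sp) shows that P(sp) ⊈ P(y). Correspondingly, (sp,y) ∉ P(sp).

**(E4)** holds by definition for z ∉ {sp, range}.

Since P(sp) is reflexive, P₂(sp) = Ω. This is contained in C(y) only for y = Resource.

The set P₂(range) consists of classes and contains Resource. So it is contained in C(y) exactly for y ∈ {Class, Resource}. Both cases agree with the definition of P(range).

**(E3).** Since dom denotes type, we must show for every z and every class y that

z ε y ⟺ P₁(z) ⊆ C(y).  (∗)

First let z be ordinary. Then P₁(z) is the set of subclasses of z. It contains z, which gives the direction ⇐. For ⇒ there are three cases.

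- If z = j, then P₁(z) = {0,…,j}. Every class containing j contains this set.
- If z = x_i, then P₁(z) = ℕ ∪ {x_i}. Every class containing x_i contains this set.
- If z is Literal, Class or CMP, then only Class and Resource contain z. Both contain every class.

For the remaining objects z:

- If z is sc or Resource, then P₁(z) = Cl. Both sides of (∗) say that y ∈ {Class, Resource}.
- If z is member or some u_i, both sides say that y ∈ {CMP, Resource}.
- If z is o or some g_j, then P₁(z) = {z}.
- If z is type, sp, range, val, cell or succ, then P₁(z) contains both Resource and o. Both sides say that y = Resource.
- If z = p_{i,c}, then g₁ ∈ P₁(z). Again both sides say that y = Resource.

**(R1)** holds by construction, since Property denotes Resource.

**(R2)** holds because every z ∈ H is a class with C(z) ⊆ H.

**(R3)** holds because C(CMP) consists of member and the u_i, and P(u_i) ⊆ P(member).

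**(R4).** The axiomatic triples are listed in [1, Tables 4 and 5]. The IRIs Resource, Property, Statement and List all denote Resource. So every axiomatic type, dom or range triple with one of these as its object is true. The others are as follows.

- (sc dom Class) holds because P₁(sc) = Cl.
- (p range Class) for p ∈ {type, dom, range, sc} holds because P₂(p) ⊆ Cl.
- (comment range Literal) and (label range Literal) hold because P₂(member) ⊆ H.
- Alt, Bag and Seq are subclasses of Container, and isDefinedBy is a subproperty of seeAlso, because all six denote Resource.
- (CMP sc Property) and (Datatype sc Class) hold because C(CMP) ⊆ Ω and H ⊆ Cl.
- (XMLLiteral type Datatype) and (XMLLiteral sc Literal) hold because 1 ∈ H and C(1) ⊆ H.
- (_i type CMP) holds because member ε CMP.

**The graph S_n.** The last two triples of (G1) hold because type and dom have the same denotation. For (sc sp sp), we must show that z ⊑ y implies P(z) ⊆ P(y).

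- For ordinary y, this follows from transitivity of ⊑.
- For y = Resource, note that P(z) ⊆ Cl × Cl for every class z.
- For y = sc, the class z is sc or 0, and P(0) = {(0,0)} ⊆ P(sc).

The triple (Literal range Literal) holds because ν takes values in ℕ. The triple (member sp range) holds because P₂(u_i) = {x_{i+1}} ⊆ C(x_i). The triple (w_i val #a_i) holds because x_{i+1} ⊑ Literal and ν(x_{i+1}) = a_i. All other triples of (G2)–(G7) can be read directly from the definitions. ∎

### 5.3 The patterns in M_n

**Lemma 10.** *M_n satisfies no error pattern. If it satisfies T\*, then n ∈ K. If it satisfies T_{n′}, then n′ ∈ K.*

*Proof.* The members of a number are the smaller numbers, and ⊑ on numbers is ≤. So for numbers s and t, the comparison [s+d ≤ t] holds exactly when s+d ≤ t.

Pattern (F1) fails because C(0) is empty.

In (F2), the requirement X ∈ H forces (X,Y) = (j,j+1) for some j. The comparison then fails.

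In (F3), X must be Resource, o or some x_i. In each case P₂(X) ⊈ {0} = C(1). For x_i this is because ν(x_i) ≥ 1.

Now consider any match of a window. We have X₀ ∈ H, and H is closed under taking members, so every X_j lies in H. The cell triples force every X_j to be one of the objects x_i. The type triples then force X_j = x_{i+j} for a single i.

It follows that W_j ∈ ℕ ∪ {x_{i+j+1}}, and so Y_j = ν(W_j). If W_j were a number, Y_j would be 0, contradicting (N_j type Y_j). Hence

Y_j = a_{i+j} for all j.

In (F4) and in the target patterns, Y₀ is required to equal a state. So a block starts at i.

The guard in (F4) then says that this configuration has state q and zero set Z. Therefore Y_{ℓ+j} = s_j + e_j, and neither error comparison holds.

A match of T\* exhibits a configuration with state α and first counter n. A match of T_{n′} exhibits the sequence of states αβ^{n′+1}γ. The last two claims follow from Section 3.1. ∎

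### 5.4 Adding literals and datatypes

Let D be a finite datatype map. For plain eRDFS, take the map that contains only XMLLiteral. Let Val be the union of the value spaces, which is nonempty. Let O consist of the datatypes of D and the plain literals outside Val. We may assume that Ω is disjoint from both sets.

Apply Lemma 3 with

Ω′ = (Ω ∖ {0}) ∪ Val ∪ O,

where π sends Val to 0, sends O to 1, and fixes everything else. Choose the denotations as follows.

- The numeral #0 denotes some element of Val.
- Each datatype name u denotes D(u).
- The other IRIs keep their denotations.
- Plain and well-typed literals denote their values.
- All other typed literals denote Resource.

Call the result M′_n. By Lemma 3 it satisfies (E1)–(E4) and (R1)–(R4), and the same literal-free graphs as M_n.

Since 0 and 1 lie in H, all elements of Val ∪ O belong to LV = C(Literal) = C(Datatype). Every datatype has class extension π⁻¹(0) = Val. The object Resource lies in neither LV nor Val. So (R5) and all the D\* conditions hold.

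If XMLLiteral is the only datatype, then Val is exactly its value space, and no other IRI denotes that datatype. In this case M′_n is also an erdfs-D interpretation.

## 6. Proof of Theorem 1

We claim that in each regime named in the theorem,

**n ∈ K ⟺ S_n entails E\* ⟺ S₀ entails E_n.**

If n ∈ K, both entailments hold by Corollary 8. This includes the datatype regimes, because their interpretations are eRDFS interpretations.

Suppose n ∉ K. By Lemmas 9, 10 and 4, M_n satisfies S_n but not E\*, and M₀ satisfies S₀ but not E_n. By Section 5.4, M′_n and M′₀ are countermodels in the required regime.

The graphs S_n and E_n are computable from n. This proves both hardness statements, with S\* = S₀. The syntactic restrictions are evident from the construction.

Finally, eRDFS entailment reduces to first-order entailment from a decidable set of axioms [1, Thm. 1 and Prop. 1]. The optional requirements in (E3) and (E4) are first-order as well. So eRDFS entailment is recursively enumerable. ∎

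## 7. Proof of Theorem 2

In this section the RDFS conditions are the intensional ones [1, Tables 4 and 5]. Unlike (E1)–(E4), they are universal sentences.

### Upper bounds

The *profile* of an object is the set of datatype names whose value spaces contain it. Since D is fixed, the number of values with each nonempty profile is a constant, possibly infinite.

Call the following objects *rigid*:

- the datatypes;
- the plain literals in S ∪ E;
- the values that the datatypes assign to lexical forms occurring in S ∪ E.

There are polynomially many rigid objects. Their profiles, and the equalities between them, can be computed in polynomial time.

The IRIs _i that do not occur in S ∪ E are subject to identical conditions. We may therefore give them all the same denotation.

Define a *fragment* to be a finite structure on a set W = IR ∪ IP with two properties.

1. W contains all rigid objects, and at least one value of each nonempty profile that some value has.
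2. The structure satisfies all conditions on x-D interpretations, except that the value-space condition is replaced by C(u) = (value space of D(u)) ∩ W ⊆ LV.

We claim that S fails to entail E iff some fragment of polynomial size satisfies S but not E.

Given a countermodel, restrict it to the rigid objects, the denotations of names, the objects used in one match of S, and one value of each profile that occurs. The universal conditions survive restriction. The graph S remains true, and E remains false.

Conversely, given a fragment, add all missing data values. Let π fix W and send each new value to a value in W with the same profile. Apply Lemma 3, keeping all denotations. Each C(u) becomes the full value space. The other conditions and the truth values of S and E are unchanged. This proves the claim.

A fragment can be guessed by recording only the profile of each non-rigid object, and checking that no profile is used more often than it has values. Its conditions and a guessed match of S can be checked in polynomial time. Checking that E is false is in coNP, and takes polynomial time for fixed E. So non-entailment is in Σ₂ᵖ, and in NP for fixed E.

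### Lower bound

We reduce from the Π₂ᵖ-complete problem of deciding ∀p̄ ∃q̄ φ, where φ is in 3-CNF. Represent each universal variable by a fresh IRI and each existential variable by a blank node. Let λ(0) and λ(1) be Boolean literals for false and true.

The graph S contains (p type boolean) for every universal variable p. For each clause j and each triple b ∈ {0,1}³ of values of its three variable occurrences that satisfies it, S also contains

(c_{j,b} r_{j,h} λ(b_h)) for h = 1,2,3,

where c_{j,b} and r_{j,h} are fresh IRIs. The graph E contains the triples (X_j r_{j,h} t_{j,h}). Here X_j is a blank node, and t_{j,h} represents the h-th variable of clause j.

Every model of S gives the universal variables Boolean values. So if the formula is true, S entails E.

Suppose instead that some assignment to p̄ has no satisfying extension. Interpret the universal variables by that assignment, datatype names and literals as prescribed, and all other IRIs as distinct objects that are not data values. Include all data values in the domain.

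Start with the triples of S, the axiomatic triples, and the required memberships in the datatypes, in Literal and in Datatype. Close this set under the RDF and RDFS Horn conditions. Take C(Property) as IP and C(Literal) as LV.

By induction on the closure, the following three statements hold.

- The only sp triples between distinct objects are (_i sp member) and (isDefinedBy sp seeAlso).
- Every added triple has predicate type, sc or sp.
- Neither CMP nor any datatype is the object of a dom triple, of a range triple, or of an sc triple with a different subject.

Hence no datatype gains a member, and no r_{j,h} gains a pair. The result is an rdfs-D model of S, and therefore also an rdf-D and s-D model. A match of E in it would give a satisfying extension of the chosen assignment. So S does not entail E. ∎

## 8. Remaining questions

Theorem 1 uses blank nodes in the entailed graph, so it does not settle unrestricted eRDFS entailment of ground graphs. Our countermodel also gives all datatypes the same class extension. The D\* semantics permits this, but the D semantics does not when the value spaces differ. We leave erdfs-D entailment for such maps open.
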